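\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\EC}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Depth}{\mathrm{Depth}}
\newcommand{\lea}{\stackrel{+}{<}}
\newcommand{\gea}{\stackrel{+}{>}}
\newcommand{\eqa}{\stackrel{+}{=}}

\begin{document}

\title{Effective Complexity and Logical Depth\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\markboth{Effective Complexity and Logical Depth up to an Additive Constant. December 2026}{}
\maketitle

\begin{abstract}
Ay, M\"uller and Szko\l a proved that well-behaved strings of large effective complexity are logically deep. Later work identified effective complexity with Busy Beaver depth up to errors logarithmic in the length $n$ of the string. In this paper, we give a characterization with constant error: the effective complexity of $x$ is the least $i$ such that $i$ bits suffice to specify length and time bounds for a near-minimal computation of the pair $(x,i)$. We derive a stronger form of the original theorem and show that its error term is optimal in the sense of Kraft's inequality. Furthermore, we show that dropping well-behavedness costs exactly $\log\log n$ bits in the worst case, up to a constant, and that the threshold for depth falls to $\mathcal O(\log\log n)$ when the typicality parameter is positive.
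\end{abstract}

\section{Introduction and Main Results}

\IEEEPARstart{H}{ow} long does it take to produce an object whose regularities are hard to describe? Two notions make this question precise. The {\em effective complexity} of Gell-Mann and Lloyd~\cite{GL} is the description length of the simplest good statistical explanation of a string. Bennett's {\em logical depth}~\cite{Bennett} is the time needed to compute the string from a nearly shortest program.

Ay, M\"uller and Szko\l a connected the two. Write $C$ and $K$ for plain and prefix complexity, and $\EC_{\delta,\Delta}$ for effective complexity with typicality parameter $\delta$ and tolerance $\Delta$. Their main result~\cite[Thm.~18]{AMS} concerns {\em $k$-well-behaved} strings, those with $C(x)+K(C(x))\le K(x)+k$. It states that, for a global constant $\omega$ and every strictly increasing computable $f$,
\begin{equation}
\EC_{\delta,\,k+z+K(z)+K(f)+\omega+1}(x)>K(C(x))+K(z)+K(f)+\omega
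\quad\Longrightarrow\quad \Depth^V_z(x)>f(C(x)).
\label{EqAMS}
\end{equation}
Here $\Depth^V_z$ is depth at significance level $z$ on a plain universal computer.

Antunes, Bauwens, Souto and Teixeira~\cite{ABST} obtained a two-sided statement; see also the survey~\cite{VS}. If depth is rescaled by the inverse Busy Beaver function, then depth, sophistication and effective complexity agree up to $\mathcal O(\log n)$ in both value and tolerance. They also show that this margin cannot be made constant for their notion of sophistication. An error of order $\log n$ is as large as the threshold $K(C(x))$ in~(\ref{EqAMS}), so it hides what happens at that threshold and at constant tolerance.

The closest finer results are due to Bauwens, who measures depth by the convergence of the halting probability. For strings of depth $i$ in this sense, he constructs probabilistic sufficient statistics with extra tolerance $3\log i+\mathcal O(1)$~\cite[Prop.~3]{B2}. In a length-conditional setting, he also shows that minimal sufficient statistics at constant tolerance can exceed depth by a linear amount~\cite{B1}. The obstruction he identifies is that a minimal program for $x$ computes the sufficient statistic, and hence knows its complexity. That observation is our starting point. We show that once it is accounted for, together with the cost of stating the program length, only a constant error remains.

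The paper is organized as follows:
\begin{itemize}
\item Sections~\ref{SecPrel} and~\ref{SecDef} contain notation and definitions, and Section~\ref{SecSets} provides two lemmas on finite sets.
\item Section~\ref{SecDepth} contains the main result, Theorem~\ref{TheExact}. It expresses effective complexity through depth, for all strings, with constant error in both value and tolerance. Theorem~\ref{TheThreshold} strengthens~(\ref{EqAMS}): the tolerance $K(f)$ shrinks to $K(K(f))$, and for prefix depth the terms $k$ and $K(z)$ disappear from it. For $\delta>0$, Theorem~\ref{ThePositive} lowers the threshold to $K(\lfloor\log C(x)\rfloor)$, which is best possible.
\item In Section~\ref{SecOptimal}, we show that the remaining error term in Theorem~\ref{TheThreshold} is optimal (Theorem~\ref{TheKraft}). We also determine how the gap between effective complexity and the depth of $x$ itself depends on the tolerance (Theorem~\ref{TheTradeoff}).
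\item In Section~\ref{SecRandom}, we construct Kolmogorov random strings whose effective complexity exceeds their length. They show that well-behavedness cannot be omitted from~(\ref{EqAMS}).
\item The Appendix contains the adversary construction used in Section~\ref{SecOptimal}.
\end{itemize}

\section{Preliminaries and Notation}
\label{SecPrel}

Logarithms are binary, $\N$ contains $0$, and $\ell(x)$ is the length of the string $x$. Integers, tuples and finite sets are encoded as strings; a finite set is given by the list of its elements. We fix a prefix computer $U$ and a plain computer $V$, each of which simulates any computer of its kind when a fixed prefix is added to the program. They define $K$ and $C$. Every computation takes at least one step, and we make no other assumption on running times.

The symbols $\lea$, $\gea$ and $\eqa$ denote relations that hold up to an additive constant. We write $K^t(x)$ for the length of a shortest program on which $U$ outputs $x$ within $t$ steps. The first minimal program for $u$ in a fixed enumeration is $u^*$, and $K_*(v|u):=K(v|u^*)$.

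We use three standard facts~\cite{LV}. The {\em chain rule} says that, for a constant $c_1$,
\[
|K(u,v)-K(u)-K_*(v|u)|\le c_1.
\]
The {\em coding theorem} says that if weights $m(u|w)\ge0$ are enumerable from below, then $K(u|w)\lea-\log m(u|w)$ for all $u$ and all those $w$ with $\sum_u m(u|w)\le1$. It implies the {\em counting bounds}: for a constant $c_0$,
\begin{align}
\#\{u\mid K(u)\le j\}&\le2^{j-K(j)+c_0},\label{EqCount}\\
\#\{u\in\{0,1\}^n\mid K(u)\le n+K(n)-r\}&\le2^{n-r+c_0}.\label{EqCountN}
\end{align}

\section{Definition of Budget Depth}
\label{SecDef}

We first recall effective complexity in the form of~\cite{AMS}. An {\em ensemble} $\E$ is a computable probability distribution on strings with finite, computable entropy $H(\E)$. Its complexity $K(\E)$ is the length of a shortest prefix program that computes both $\E$ and $H(\E)$ to any requested accuracy. Its {\em total information} is $\Sigma(\E):=K(\E)+H(\E)$. A string $x$ is {\em $\delta$-typical} for $\E$ if $\E(x)\ge2^{-(1+\delta)H(\E)}$.

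\begin{definition}[Effective Complexity]
For $\delta\ge0$ and real $\Delta$,
\[
\EC_{\delta,\Delta}(x):=\min\{K(\E)\mid x\text{ is $\delta$-typical for }\E,\ \Sigma(\E)\le K(x)+\Delta\}.
\]
\end{definition}

Throughout, $\min\emptyset=\infty$. Effective complexity is non-increasing in $\delta$ and in $\Delta$.

The {\em prefix depth} $\Depth^U_z(x)$ is the least $t$ with $K^t(x)\le K(x)+z$. The {\em plain depth} $\Depth^V_z(x)$ is the least time in which $V$ computes $x$ from a program of length at most $C(x)+z$. We compare these times with the conditional Busy Beaver function
\[
B(b|j):=\max\{t\mid K_*(t|j)\le b\},\qquad \max\emptyset:=0.
\]
Every computable $f$ satisfies $f(j)\le B(K(f)+\mathcal O(1)\,|\,j)$.

An upper bound on depth involves two resources, a program length $j$ and a time $t$. We call $(j,t)$ a {\em budget}. The Busy Beaver depth of~\cite{ABST} charges for describing $t$. At constant precision we must charge for $j$ as well.

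\begin{definition}[Budget Depth]
For a string $u$ and real $z$,
\[
D_z(u):=\min\{K(j,t)\mid K^t(u)\le j\le K(u)+z\}.
\]
\end{definition}

For $z\in\N$, let $d:=\min\{K(t)\mid t\ge\Depth^U_z(u)\}$ be the prefix version of Busy Beaver depth. Then $d\lea D_z(u)\lea d+K(K(u)+z)$, so the two notions differ by at most a logarithmic term. Moreover, $D_z(u)\lea K(u)$, because $u^*$ determines its own length and running time.

\section{Basic Properties of Set Models}
\label{SecSets}

For a finite nonempty set $S$, let $\Lambda(S):=K(S)+\lceil\log\#S\rceil$. Every $x\in S$ satisfies $K(x)\lea\Lambda(S)$. The first lemma lets us pass between sets and ensembles; part~(b) is essentially~\cite[Lemma~13]{AMS}.

\begin{lemma}[Sets and Ensembles]
\label{LemSets}
Fix a rational $\delta\ge0$. The following hold with constants that depend only on $\delta$.
\begin{itemize}
\item[(a)] If $x\in S$, then $x$ is $\delta$-typical for an ensemble $\E$ with $K(\E)\lea K(S)$ and $(1+\delta)\Sigma(\E)\lea\Lambda(S)+\delta K(S)$.
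\item[(b)] If $x$ is $\delta$-typical for $\E$, then there is a set $S\ni x$ with $K(S)\lea K(\E)$ and $\log\#S\le(1+\delta)H(\E)+1$. In particular, $\Lambda(S)+\delta K(S)\lea(1+\delta)\Sigma(\E)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Spread the mass $p:=1/(1+\delta)$ uniformly over $S$, and put the remaining mass on the first string outside $S$. Then
\[
p\log(1/\E(x))\le H(\E)\le p\log\#S+1.
\]
The left inequality is typicality. The right one, together with $K(\E)\lea K(S)$, gives the bound on $\Sigma(\E)$.

(b) Let $\theta:=2^{-(1+\delta)H(\E)}$. From a program for $\E$, find a finite set of mass greater than $1-\theta$. It contains all strings of probability at least $\theta$. By approximating the probabilities of its elements, select a subset $S$ that retains all these strings and contains none of probability below $\theta/2$. Then $x\in S$ and $\#S\le2/\theta$.
\end{IEEEproof}

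The second lemma turns time bounds into sets. Using pieces of an enumeration as models goes back to~\cite{GTV}, and cutting the enumeration at times of small complexity is the marker construction of~\cite{ABST}. We avoid the logarithmic losses of that construction by placing a single system of weights on the pieces of all levels.

\begin{lemma}[Cutting an Enumeration]
\label{LemCut}
Suppose that an algorithm, given $j^*$, computes finite sets $A_b^t$ for $b,t\in\N$ and enumerates numbers $\nu_b>0$ from below. Let $A_b:=\bigcup_tA_b^t$, and assume that $\sum_b\nu_b\,\#A_b\le1$. If $x\in A_b^t$ and $K_*(t|j)\le b$, then there is a set $S\ni x$ with
\[
K(S)\lea K(j)+b,\qquad \Lambda(S)\lea K(j)-\log\nu_b.
\]
The constants depend only on the algorithm.
\end{lemma}

\begin{IEEEproof}
Given $j^*$ and $b$, enumerate without repetition the numbers $t_1,t_2,\ldots$ with $K_*(t_r|j)\le b$, and let $N_b$ be their number. The sets
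\[
S_{b,r}:=A_b^{t_r}\setminus\bigcup_{q<r}A_b^{t_q}
\]
are disjoint subsets of $A_b$. For every pair $(b,r)$, add $2^{-b}+\nu_b\#S_{b,r}$ to the weight of the set $S_{b,r}$. These weights are enumerable from below given $j^*$. Since
\[
\sum_bN_b2^{-b}=\sum_t\ \sum_{b\ge K_*(t|j)}2^{-b}=2\sum_t2^{-K_*(t|j)}\le2,
\]
the total weight is at most $3$. By assumption, $x$ lies in some $S=S_{b,r}$. Applying the coding theorem to each of the two summands gives
\[
K_*(S|j)\lea b,\qquad K_*(S|j)+\log\#S\lea-\log\nu_b.
\]
The claim follows from $K(S)\lea K(j)+K_*(S|j)$.
\end{IEEEproof}

\section{Effective Complexity and Logical Depth}
\label{SecDepth}

A two-part description of $x$ reveals the length $i$ of its first part at no extra cost. It is therefore a description of the pair $(x,i)$. This suggests comparing effective complexity with the depth of that pair. Define
\[
F_{\delta,\Delta}(x):=\min\{i\in\N\mid D_{z(i)}(x,i)\le i\},\qquad
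z(i):=(1+\delta)(K(x)+\Delta)-\delta i-K(x,i).
\]
Explicitly, $F_{\delta,\Delta}(x)$ is the least $i$ for which some budget $(j,t)$ satisfies
\begin{equation}
K(j,t)\le i,\qquad K^t(x,i)\le j,\qquad j+\delta i\le(1+\delta)(K(x)+\Delta).
\label{EqBudget}
\end{equation}

\begin{theorem}[Effective Complexity as Depth]
\label{TheExact}
For every rational $\delta\ge0$ there is a constant $c$ such that, for all strings $x$ and all $\Delta$,
\[
\EC_{\delta,\Delta+c}(x)\le F_{\delta,\Delta}(x)+c
\qquad\text{and}\qquad
F_{\delta,\Delta+c}(x)\le\EC_{\delta,\Delta}(x)+c.
\]
\end{theorem}

{\bf Remark.} The definition of $F$ refers only to program lengths and running times. For $\delta=0$, the chain rule gives $z(i)\eqa\Delta-K_*(i|x)$. Thus the tolerance splits into two parts: one pays for the number $i$, and the other is the significance level of the depth. The self-reference resembles Levin's identity $C(x)\eqa K(x|C(x))$, see~\cite{LV}.

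\begin{IEEEproof}
For the first inequality, let $i=F_{\delta,\Delta}(x)$ and let $(j,t)$ satisfy~(\ref{EqBudget}). We use Lemma~\ref{LemCut} with
\[
A_b^t:=\{u\mid K^t(u,K(j)+b-c_1)\le j\},\qquad \nu_b:=2^{K(j)-j-c_0}.
\]
Both are computable from $j^*$, $b$ and $t$. Different pairs $(u,b)$ with $u\in A_b$ correspond to different strings of complexity at most $j$, so~(\ref{EqCount}) gives $\sum_b\nu_b\#A_b\le1$.

For $b:=i-K(j)+c_1$, we have $K_*(t|j)\le b$ by the chain rule, and $x\in A_b^t$. Hence there is a set $S\ni x$ with $K(S)\lea i$ and $\Lambda(S)\lea j$. By Lemma~\ref{LemSets}(a), $x$ is $\delta$-typical for an ensemble with $K(\E)\lea i$ and
\[
(1+\delta)\Sigma(\E)\lea j+\delta i\le(1+\delta)(K(x)+\Delta).
\]
This proves the first inequality.

For the second, let $\E$ attain $\EC_{\delta,\Delta}(x)$, and take $S\ni x$ from Lemma~\ref{LemSets}(b). Consider the prefix computer that reads a program for a number $a$, a program $p$ for a finite set $S'$, and an index of $\lceil\log\#S'\rceil$ bits. It outputs the pair consisting of the indexed element of $S'$ and the number $\ell(p)+a$.

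Using $a^*$ and $S^*$, we obtain $U$-programs for all pairs $(u,i)$ with $u\in S$, where $i:=K(S)+a$. They have a common length $j\eqa\Lambda(S)+K(a)$. Let $t$ be their maximal running time. The budget $(j,t)$ is computable from $a^*$ and $S^*$, so $K(j,t)\lea K(S)+K(a)$, with a constant independent of $a$. Fix $a$ so large that this implies $K(j,t)\le i$. Then $K^t(x,i)\le j$, $i\lea K(\E)$, and
\[
j+\delta i\lea\Lambda(S)+\delta K(S)\lea(1+\delta)\Sigma(\E)\le(1+\delta)(K(x)+\Delta).
\]
Thus~(\ref{EqBudget}) holds with $\Delta+c$ in place of $\Delta$.
\end{IEEEproof}

We now turn to the depth of $x$ itself. Let
\[
k(x):=C(x)+K(C(x))-K(x),
\]
so that $x$ is $k$-well-behaved exactly if $k(x)\le k$.

\begin{theorem}[Threshold for Depth]
\label{TheThreshold}
There is a constant $c$ such that the following hold for all strings $x$, all $z,b\in\N$ and all $\delta\ge0$.
\begin{itemize}
\item[(i)] With $j:=K(x)+z$,
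\[
\EC_{\delta,\,z+K_*(b|j)+c}(x)>K(j)+b+c\quad\Longrightarrow\quad\Depth^U_z(x)>B(b|j).
\]
\item[(ii)] With $j:=C(x)+z$,
\[
\EC_{\delta,\,k(x)+z+K(z)+K_*(b|j)+c}(x)>K(j)+b+c\quad\Longrightarrow\quad\Depth^V_z(x)>B(b|j).
\]
\end{itemize}
\end{theorem}

{\bf Remark.} Take $b=K(f)+\mathcal O(1)$ in~(ii). Then $B(b|j)\ge f(C(x))$ and $K(j)\lea K(C(x))+K(z)$. We recover~(\ref{EqAMS}) with $K(K(f))$ instead of $K(f)$ in the tolerance. The version with constraints~\cite[Thm.~19]{AMS} improves in the same way: intersect the set $S$ below with the decidable set of admissible strings. This adds the complexity of the constraint to both threshold and tolerance.

\begin{IEEEproof}
We may assume $\delta=0$. Suppose that the depth in question is at most $t:=B(b|j)$. Then $K_*(t|j)\le b$.

For~(i), use Lemma~\ref{LemCut} with $A_b^t:=\{u\mid K^t(u)\le j\}$ and $\nu_b:=2^{K(j)-j-c_0-K_*(b|j)}$. Its hypothesis follows from~(\ref{EqCount}) and Kraft's inequality. We obtain $S\ni x$ with $K(S)\lea K(j)+b$ and $\Lambda(S)\lea K(x)+z+K_*(b|j)$.

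For~(ii), let $A_b^t$ consist of the strings that $V$ computes within $t$ steps from programs of length at most $j$, and let $\nu_b:=2^{-j-1-K_*(b|j)}$. We obtain $S\ni x$ with
\begin{equation}
K(S)\lea K(j)+b,\qquad\Lambda(S)\lea j+K(j)+K_*(b|j).
\label{EqPlainSet}
\end{equation}
Here $j+K(j)\lea K(x)+k(x)+z+K(z)$.

In both cases, Lemma~\ref{LemSets}(a) shows that the premise fails if $c$ is large enough.
\end{IEEEproof}

\begin{corollary}[Two-Sided Comparison]
\label{CorTwo}
There is a constant $c$ such that, for all $x$, all $z\in\N$ and all $i\ge D_z(x)$,
\[
D_{z+c}(x)\le\EC_{0,z}(x)+c\qquad\text{and}\qquad\EC_{0,\,z+K(i)+c}(x)\le i+c.
\]
\end{corollary}

\begin{IEEEproof}
For the first inequality, repeat the second half of the proof of Theorem~\ref{TheExact} with a computer that outputs only the indexed element. For the second, let $(j,t)$ attain $D_z(x)$. Apply Theorem~\ref{TheThreshold}(i) at significance level $j-K(x)\le z$, with $b:=i-K(j)+c_1\ge K_*(t|j)$, and note that $K_*(b|j)\lea K(i)$.
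\end{IEEEproof}

The first inequality implies $\EC_{0,\Delta}(x)\gea K(K(x))$ for every fixed $\Delta$. So for $\delta=0$ and fixed $z$ and $b$, the threshold in Theorem~\ref{TheThreshold}(i) is, up to a constant, a lower bound on the effective complexity of every string. For $\delta>0$, the corresponding value is much smaller.

\begin{theorem}[Threshold for Positive $\delta$]
\label{ThePositive}
For every rational $\delta>0$ there is a constant $c$ with the following property. Let $C(x)\ge c$ and $m:=\lfloor\log C(x)\rfloor$. Then, for all $b\le C(x)/2$ and $z\le\delta C(x)/4$,
\[
\EC_{\delta,0}(x)>K(m)+b+c\quad\Longrightarrow\quad\Depth^V_z(x)>B(b|m).
\]
Conversely, all such $x$ satisfy $\EC_{\delta,\Delta}(x)\gea K(m)$, with a constant depending only on $\delta$ and $\Delta$.
\end{theorem}

{\bf Remark.} For increasing computable $f$ and $b=K(f)+\mathcal O(1)$, we have $B(b|m)\ge f(2^{m+1})\ge f(C(x))$. Thus the conclusion of~(\ref{EqAMS}) already holds above a threshold of size $\mathcal O(\log\log\ell(x))$. It holds with tolerance zero, at a linear significance level, and without well-behavedness.

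\begin{IEEEproof}
Write $\gamma:=C(x)$ and fix an integer $e$ with $2^{-e}\le\delta/12$. For large $\gamma$, the interval $[(1+\delta/4)\gamma,(1+\delta/3)\gamma]$ contains a multiple $j$ of the integer $2^{m-e}$. The numbers $j$ and $m$ determine each other up to $\mathcal O(1)$ bits. Hence $K(j)\eqa K(m)$ and, by the chain rule, $K_*(t|j)\eqa K_*(t|m)$ for all $t$.

Suppose that $\Depth^V_z(x)\le t:=B(b|m)$. Since $\gamma+z\le j$, the construction leading to~(\ref{EqPlainSet}) applies with $b+\mathcal O(1)$ in place of $b$. Together with Lemma~\ref{LemSets}(a), it gives an ensemble for which $x$ is $\delta$-typical, with $K(\E)\lea K(m)+b$ and
\[
(1+\delta)\Sigma(\E)\le(1+\delta/3)\gamma+\delta\gamma/2+\mathcal O(\log\gamma).
\]
As $\gamma\lea K(x)$, we get $\Sigma(\E)\le K(x)$ for large $\gamma$. This proves the implication.

For the converse, let $\E$ attain $\EC_{\delta,\Delta}(x)$. If $K(\E)\ge K(x)/2$, then $K(\E)\gea K(m)$ is clear. Otherwise, Lemma~\ref{LemSets}(b) gives $K(x)\lea K(\E)+(1+\delta)H(\E)$, so
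\[
\frac{K(x)}{2(1+\delta)}\lea H(\E)\le K(x)+\Delta.
\]
Since $\gamma\lea K(x)\lea2\gamma$, it follows that $m\eqa\log(1+H(\E))$. A program for $\E$ computes $H(\E)$, and therefore $K(m)\lea K(\E)$.
\end{IEEEproof}

\section{Optimality of the Tolerance}
\label{SecOptimal}

Theorem~\ref{TheThreshold} spends up to $K(b)$ bits of tolerance. To show that this is necessary, we use the following lemma, which is proved in the Appendix. A {\em list} $\LL$ consists of a number $g$, levels $b_1<\dots<b_{L+1}$ and tolerances $s_1,\ldots,s_L$, all in $\N$.

\begin{lemma}[Missing a Level]
\label{LemGame}
There is a constant $c_2$ with the following property. Let $j$ be a power of two and $\LL$ a list with
\[
K(\LL|j)+c_2\le g,\qquad b_{L+1}\le j/2,\qquad \max_r s_r\le j/4,\qquad\sum_{r=1}^L2^{-s_r}\ge2^{2g}.
\]
Then there are $x\in\{0,1\}^{2j}$, $r\le L$ and $t$ such that
\[
j-2g\le K(x)=K^t(x)\le j,\qquad K_*(t|j)\le b_r+g,\qquad
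\EC_{0,\,s_r-c_2}(x)>K(j)+b_{r+1}-c_2.
\]
\end{lemma}

\begin{theorem}[Admissible Error Terms]
\label{TheKraft}
Let $s:\N\to\N$ be any function. Suppose that part~(i) or part~(ii) of Theorem~\ref{TheThreshold} remains true, for $\delta=0$ and some constant, when $K_*(b|j)$ is replaced by $s(b)$. Then
\[
\sum_b2^{-s(b)}<\infty.
\]
If $s$ is computable, this condition is also sufficient for both parts.
\end{theorem}

{\bf Remark.} For example, $\log b+2\log\log b$ is admissible and $\log b+\log\log b$ is not. The counterexamples in the proof have bounded $z$ and bounded $k(x)$.

\begin{IEEEproof}
If $s$ is computable and the sum converges, then $K_*(b|j)\lea K(b)\lea s(b)$ by the coding theorem. This proves sufficiency.

Now suppose that one of the two parts holds with $s$ and a constant $a\in\N$, and that the sum diverges. Every list can be encoded in the exponent of arbitrarily large powers of two. Hence we can fix an absolute constant $g$ such that every list with this $g$ satisfies the first three conditions of Lemma~\ref{LemGame} for suitable large $j$. We claim that there is an absolute constant $h$ such that the $x$ and $r$ supplied by the lemma always satisfy
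\begin{equation}
\EC_{0,\,s(b_r+h)+a+h}(x)\le K(j)+b_r+a+2h.
\label{EqAssumed}
\end{equation}
If part~(i) holds, apply it with $z:=j-K(x)\le2g$ and $b:=b_r+h$, where $h\ge2g$.

If part~(ii) holds, consider the following plain computer. On input $p$, it finds the power of two $j$ with $3j/4\le\ell(p)\le5j/4$, and outputs the string with index $p$ in the enumeration of $\{u\mid K(u)\le j\}$. By~(\ref{EqCount}), indices of length $j-K(j)+c_0$ suffice. So all these strings have $V$-programs of one length $y$, which exceeds $j-K(j)$ by a fixed constant. Let $t'$ be the maximal running time of these programs over the strings with $K^t(u)\le j$.

The number $y$ and the program $j^*$ are computable from each other, and $t'$ is computable from $j^*$ and $t$. Hence $K(y)\eqa K(j)$ and $K_*(t'|y)\lea b_r$. For $z:=y-C(x)\ge0$, we have $\Depth^V_z(x)\le t'$ and
\[
j\lea K(x)\lea C(x)+K(C(x))\lea y-z+K(y)+K(z)\eqa j-z+K(z).
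\]
Thus $z$ and $k(x)$ are bounded. Part~(ii), applied with $b:=b_r+h$, gives~(\ref{EqAssumed}) for large $h$.

Finally, put $q:=a+2h+c_2$. The sum diverges on some residue class modulo $q$. So we can choose levels $b_r=b_1+(r-1)q$ with $\sum_r2^{-s(b_r+h)}=\infty$. Let $s_r:=s(b_r+h)+q$, and take $L$ large enough for the fourth condition of Lemma~\ref{LemGame}. The last conclusion of that lemma then contradicts~(\ref{EqAssumed}).
\end{IEEEproof}

With less tolerance, a gap opens between $\EC$ and $D$. As mentioned in the introduction, a linear gap at constant tolerance was found in a related setting in~\cite{B1}. The next theorem gives matching bounds over the whole range: each additional bit of tolerance roughly halves the worst gap.

\begin{theorem}[Tolerance and Gap]
\label{TheTradeoff}
There is a constant $c$ with the following property. Let $l:=\lfloor\log n\rfloor$, let $a\in\{0,\ldots,l\}$, and put $\mu:=\log(2+\min\{a,l-a\})$.
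\begin{itemize}
\item[(i)] For all $x$ with $\ell(x)\le n$ and all $z\in\{0,\ldots,n\}$,
\[
\EC_{0,\,z+a+c\mu}(x)\le D_z(x)+2^{-a}n+c.
\]
\item[(ii)] If $a\ge c\mu$, there is a string $x$ with $\ell(x)\le n$ and
\[
\EC_{0,\,a-c\mu}(x)>D_0(x)+2^{-a}n.
\]
\end{itemize}
\end{theorem}

{\bf Remark.} The term $\mu$ is bounded at both ends of the range. In particular, the extra tolerance needed to keep the gap below a sufficiently large constant, for all strings of length at most $n$, is $\log n+\mathcal O(1)$.

\begin{IEEEproof}
(i) Let $(j,t)$ attain $D_z(x)$. Then $j\lea3n$ and $K_*(t|j)\lea D_z(x)\lea K(x)\le j$. Put $\sigma:=\lfloor2^{-a-2}j\rfloor+1$ if $a\le l-a$, and $\sigma:=2^{l-a}$ otherwise. In both cases,
\[
K(\sigma|j)=\mathcal O(\mu),\qquad\sigma\lea2^{-a}n,\qquad j/\sigma=\mathcal O(2^a).
\]
Let $b$ be the least multiple of $\sigma$ with $b\ge K_*(t|j)$. The integer $b/\sigma$ lies below a bound of size $\mathcal O(2^a)$ that is computable from $j$ and $\sigma$. Therefore $K_*(b|j)\le a+\mathcal O(\mu)$. Also, $K(j)+b\lea D_z(x)+\sigma$. Now apply Theorem~\ref{TheThreshold}(i) at significance level $j-K(x)$.

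(ii) For a constant $c'$, put $g:=\lceil c'\mu\rceil$ and
\[
j:=2^{l-1},\quad q:=2^{l-a+g},\quad L:=2^{a-g-2},\quad b_r:=(r-1)q,\quad s_r:=a-3g-2.
\]
If $c$ is large compared with $c'$, these are natural numbers and $a-c\mu\le s_r-c_2$. The list is determined by $j$, $g$ and the smaller of $a$ and $l-a$, together with one more bit. Thus $K(\LL|j)\lea2\mu+2\log g$, and all conditions of Lemma~\ref{LemGame} hold for large $c'$. The resulting string has length $2^l\le n$, and
\[
D_0(x)\le K(K(x),t)\le K(j)+b_r+\mathcal O(g).
\]
Hence $\EC_{0,a-c\mu}(x)>D_0(x)+q-\mathcal O(g)$. Since $q-2^{-a}n\ge2^g-2$, the claim follows for large $c'$.
\end{IEEEproof}

\section{Effective Complexity and Plain Randomness}
\label{SecRandom}

It remains to examine the term $k(x)$, which occurs only for plain depth. We first bound it for all strings. The estimate is a one-sided form, with explicit leading coefficient, of Solovay's relations between $C$ and $K$; see~\cite{B3}.

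\begin{lemma}[Worst-Case Behavior]
\label{LemDefect}
Every string $x$ of length $n\ge2$ satisfies $k(x)\lea\log\log n$.
\end{lemma}

\begin{IEEEproof}
Let $\lambda(y):=\lceil\log\log y\rceil+3$. Consider the plain computer that, on an input of length $y$, reads the first $\lambda(y)$ bits as a signed integer $e$. It uses the remaining bits as an index in the enumeration of $\{u\mid K(u)\le y+e\}$.

We may assume that $j:=K(x)$ is large. Put $y:=j-K(j)+c_0+\lambda(j)+1$. Then $\lambda(y)\le\lambda(j)+1$ and $|j-y|<4\log y$. By~(\ref{EqCount}), an input of length $y$ has room for both $e=j-y$ and the index of $x$, so $C(x)\lea y$. As $y$ is computable from $j^*$,
\[
K(C(x))\lea K(j)+K(y-C(x))\lea K(j)+y-C(x).
\]
Therefore $k(x)\lea y+K(j)-j\lea\log\log j\lea\log\log n$.
\end{IEEEproof}

For the matching example, we use the sharp form of G\'acs' theorem on the complexity of complexity, due to Bauwens and Shen~\cite[Thm.~2]{BS}. With strings read as integers, it provides infinitely many $n$ with
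\begin{equation}
C(K(n)|n)\gea\log\log n\qquad\text{and}\qquad K(n)\gea\tfrac12\log n.
\label{EqBS}
\end{equation}
They use these lengths to obtain strings with maximal $C$ and non-maximal $K$. We need strings that, in addition, have no good model. We find them by repeatedly replacing a candidate, as in~\cite{VV,ABST}, and we do so for all possible values of $K(n)$ in parallel.

\begin{theorem}[Random but Effectively Complex Strings]
\label{TheRandom}
There are a constant $c$ and infinitely many strings $x$ such that, with $n:=\ell(x)$,
\[
C(x)\ge n-2\qquad\text{and}\qquad\EC_{0,\,\log\log n-c}(x)>n.
\]
\end{theorem}

{\bf Remark.} For these strings, the program that prints $x$ literally is minimal up to a constant. So $\Depth^V_z(x)\le f(C(x))$ for a fixed $z$ and a fixed computable $f$, although their effective complexity is far above $K(C(x))$. By Lemma~\ref{LemDefect}, both~(\ref{EqAMS}) and Theorem~\ref{TheThreshold}(ii) hold for all strings with $\log\log n+\mathcal O(1)$ in place of $k$. Both fail with $\log\log n-c'$, for a suitable constant $c'$.

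\begin{IEEEproof}
Let $d:=\lfloor\log\log n\rfloor-a$, where the constant $a$ is chosen below and $n$ is large. For each {\em guess} $e\in\{0,\ldots,n\}$, call a finite set $S$ {\em $e$-cheap} if
\[
K(S)\le n+c_3\qquad\text{and}\qquad\Lambda(S)\le n+e-c_3.
\]
We choose $c_3$ at least as large as the constants in Lemma~\ref{LemSets}(b) for $\delta=0$. By~(\ref{EqCountN}), we may also assume that the $K(n)$-cheap sets together contain at most $2^{n-2}$ strings of length $n$.

Call $u\in\{0,1\}^n$ {\em compressible} if $C(u)<n-2$. Given $n$, enumerate the compressible strings and the pairs $(e,S)$ with $S$ $e$-cheap, one at a time. Each guess $e$ holds a candidate in $\{0,1\}^n$, which it discards when that string is found to be compressible or to lie in an $e$-cheap set. Initially, and after each discard, it takes the first string that is not yet disqualified for $e$ and is not held by another guess. If there is no such string, the guess drops out. The guess $K(n)$ never drops out, since $2^{n-2}+2^{n-2}+n<2^n$.

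Call a guess {\em unlucky} if it discards at least $2^{n-d}$ candidates for being compressible. Each compressible string causes at most one such discard. Hence fewer than $2^d$ guesses are unlucky. They can be enumerated from $n$ and $a$, so every unlucky guess satisfies
\[
C(e|n)\lea\log\log n-a+2\log a.
\]
Fix $a$ so large that $K(n)$ is not unlucky for the lengths $n$ in~(\ref{EqBS}), and let $n$ be one of them.

By~(\ref{EqCount}) and~(\ref{EqBS}), the number of $K(n)$-cheap sets is $\mathcal O(2^{n-K(n)})=\mathcal O(2^{n-d})$. Each makes the guess $K(n)$ discard at most one candidate. So this guess holds $\mathcal O(2^{n-d})$ candidates in total. Its last candidate $x$ has $C(x)\ge n-2$ and lies in no $K(n)$-cheap set. It is determined by $n^*$ and an index of $n-d+\mathcal O(1)$ bits, whence
\[
K(x)\lea K(n)+n-d.
\]
If $\EC_{0,\Delta}(x)\le n$, then Lemma~\ref{LemSets}(b) gives a set $S\ni x$ with $K(S)\le n+c_3$ and $\Lambda(S)\lea n+K(n)-d+\Delta$. Since $S$ is not $K(n)$-cheap, we must have $\Delta\gea d\eqa\log\log n$.
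\end{IEEEproof}

\section{Conclusions}

Up to additive constants, effective complexity is determined by program lengths and running times, provided that the computation outputs the complexity level together with the string. If only the depth of the string itself is used, the level must be paid for in the tolerance, and Kraft's inequality tells which computable error terms suffice. Using plain instead of prefix depth costs a further $\log\log n$ bits in the worst case.

The location of the threshold depends on the typicality parameter. It is $K(K(x))$ for $\delta=0$ and prefix depth, and $K(\lfloor\log C(x)\rfloor)$ for $\delta>0$. We have not determined the second-order term $\mathcal O(\mu)$ in Theorem~\ref{TheTradeoff} for intermediate tolerances.

\appendices
\section{Proof of Lemma~\ref{LemGame}}

The argument is a game in the style of Muchnik; see~\cite{BS} for other examples. We produce strings one after another, and at certain times we wait until good sets for them appear. If they always appeared, their weights would violate Kraft's inequality.

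All implicit constants below are independent of $c_2$, which we take sufficiently large. Put
\[
w:=j^*,\qquad N:=j-K(j)-g,\qquad R:=\sum_{r=1}^L2^{-s_r}.
\]
Since $2^{2g}\le R\le L\le j/2$ and $g\ge c_2$, both $g$ and $j$ are large, $g\le\frac12\log j$, and $N\ge j/2$.

For each $r\le L$, let $M_r:=\lceil2^{b_r-s_r}/R\rceil\le2^{b_r}\le2^N$. Divide $\{1,\ldots,2^N\}$ into $M_r$ intervals of nearly equal size, called {\em $r$-blocks}. Then
\begin{equation}
\sum_rM_r2^{-b_r}\le3,\qquad\text{and every $r$-block has size at most }2^{N+1-b_r+s_r}R.
\label{EqBlocks}
\end{equation}

{\bf The process.} The following algorithm has inputs $w$ and $\LL$, and runs in rounds $i=1,\ldots,2^N$. In round $i$, it picks the first $x_i\in\{0,1\}^{2j}$ that differs from all earlier picks and lies in no set used so far in an answer of type~(C) below. Then it tests, one after another, the blocks that end at $i$.

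To test an $r$-block $I$, it finds a time $t$, larger than all times considered in earlier tests, with $K^t(x_i)\le j$ for all $i\in I$. We say that $t$ is {\em announced} at level $r$. It then waits for a time $t'>t$ by which every $i\in I$ has an answer of one of three types:
\begin{itemize}
\item[(A)] $K^{t'}(x_i)<j-2g$;
\item[(B)] $K^{t'}(x_i)<K^t(x_i)$;
\item[(C)] a set $S\ni x_i$ has been found to satisfy
\[
K(S|w)\le b_{r+1}-5\qquad\text{and}\qquad K(S|w)+\log\#S\le N+g+s_r.
\]
\end{itemize}
It records one answer for each $i\in I$, and the test ends.

The sets eligible in~(C) have total size at most $2^{N+g+j/4}\sum_S2^{-K(S|w)}\le2^{5j/4}$. So a new pick is always available. Each pick is described by $w$, a program for $\LL$ given $j$, and an index of $N$ bits. Thus
\[
K(x_i)\le K(j)+K(\LL|j)+N+\mathcal O(1)\le j,
\]
and the search for $t$ always succeeds. Give weight $2^{-b_r}$ to each time announced at level $r$. By~(\ref{EqBlocks}) and the coding theorem, each such time satisfies $K(t|w,\LL)\lea b_r$, and therefore
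\begin{equation}
K_*(t|j)\le b_r+g.
\label{EqAnnounced}
\end{equation}

{\bf Some test never ends.} Suppose that all tests end. By~(\ref{EqCount}) and $K(j)\lea K(j-2g)+K(g)$, the number of strings with complexity below $j-2g$ is at most $2^{N-g+K(g)+\mathcal O(1)}\le2^{N-1}$. So at least $2^{N-1}$ indices $i$ have $K(x_i)\ge j-2g$. Such an index never receives answer~(A). It receives answer~(B) at most $2g$ times, because the tests occupy disjoint intervals of time.

Let $P$ be the set of pairs $(i,r)$ with a recorded answer of type~(C), and let $S_{i,r}$ be the set used. Every index is tested once at each level, so
\begin{equation}
\sum_{(i,r)\in P}2^{-s_r}\ge2^{N-1}(R-2g)\ge2^{N-2}R.
\label{EqLower}
\end{equation}
Let $P_1$ consist of the pairs in $P$ with $K(S_{i,r}|w)\le b_r-5$, and let $P_2:=P\setminus P_1$.

If $S=S_{i,r}$, then $S$ was not used before round $i$, by the choice of $x_i$. It is used in the last round of the $r$-block containing $i$. Hence the round in which $S$ is first used belongs to that block. It follows that a given set serves at most one block at each level. By~(\ref{EqBlocks}),
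\[
\sum_{(i,r)\in P_1}2^{-s_r}\le2^{N+1}R\sum_S\ \sum_{r:\,b_r\ge K(S|w)+5}2^{-b_r}
\le2^{N-3}R\sum_S2^{-K(S|w)}\le2^{N-3}R.
\]
For a pair in $P_2$, the set $S=S_{i,r}$ satisfies $b_r-5<K(S|w)\le b_{r+1}-5$, so it determines $r$. It serves at most $\#S\le2^{N+g+s_r-K(S|w)}$ indices. Thus
\[
\sum_{(i,r)\in P_2}2^{-s_r}\le2^{N+g}\sum_S2^{-K(S|w)}\le2^{N+g}.
\]
Together with~(\ref{EqLower}), these bounds give $R\le2^{g+3}$. This contradicts $R\ge2^{2g}$.

{\bf The string.} Consider the test that never ends, with level $r$ and announced time $t$. An answer remains valid once it is available, so some index $i$ in the block never has one. Put $x:=x_i$. The absence of~(A) and~(B) means that $j-2g\le K(x)=K^t(x)\le j$, and~(\ref{EqAnnounced}) is the second assertion of the lemma.

Suppose that the third assertion fails. Then Lemma~\ref{LemSets}(b) gives a set $S\ni x$ with
\[
K(S)\lea K(j)+b_{r+1}-c_2,\qquad j-2g\lea\Lambda(S)\lea j+s_r-c_2.
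\]
In particular, $3j/4\le\Lambda(S)\le5j/4$. Only one power of two has this property, so $j$ is computable from $S^*$. The chain rule now gives $K(S|w)\lea K(S)-K(j)$. For large $c_2$, the set $S$ therefore satisfies both inequalities in~(C), and the process eventually discovers this. Then $i$ has an answer, a contradiction.\hfill$\blacksquare$

\end{document}
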